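\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[margin=1.25in]{geometry}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\hcp}{ht}
\DeclareMathOperator{\haf}{hat}
\DeclareMathOperator{\rcp}{rcp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Span}{span}
\numberwithin{equation}{section}

\title[Voiculescu's two topological entropies]
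{Automorphisms of AF-algebras on which Voiculescu's two topological entropies differ}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Voiculescu attached two topological entropies to an automorphism $\alpha$ of a unital AF-algebra: $\haf(\alpha)$, defined by finite-dimensional subalgebras, and $\hcp(\alpha)$, defined by completely positive approximations. They satisfy $\hcp(\alpha)\leq\haf(\alpha)$. We show that this inequality can be strict, and that it is the only relation between them. For all $0\leq s\leq t\leq\infty$, every unital AF-algebra that is not of type I, for instance the CAR algebra, has an automorphism with $\hcp=s$ and $\haf=t$. The entropy $\haf$ can also jump from $0$ to $\infty$ on restriction to an invariant AF-subalgebra. In the other direction, the two entropies agree on subhomogeneous AF-algebras. It follows that $A$ is subhomogeneous exactly when they agree on all automorphisms of $M_2(A)$.
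\end{abstract}
\maketitle

\section{Introduction}
Voiculescu's approximation approach to dynamical entropy \cite{Voiculescu95} gives two notions of topological entropy for an automorphism $\alpha$ of a unital AF-algebra $A$. Each is the exponential growth rate of the size of a finite-dimensional algebra that approximates $n$ steps of the orbit of a finite set. For $\haf(\alpha)$ this algebra has to sit inside $A$. For $\hcp(\alpha)$, now usually called Voiculescu--Brown entropy, it only has to be linked to $A$ by completely positive maps. One always has $\hcp(\alpha)\leq\haf(\alpha)$. As far as we know, it has remained undecided since \cite{Voiculescu95} whether the two are equal. We first recall what is known.

When $A$ is commutative both numbers are the classical topological entropy, and both are $\log d$ for the shift on $M_d^{\otimes\Z}$ \cite{Voiculescu95}. Nishiuchi \cite{Nishiuchi97} studied the approximation entropies of binary shifts and Jones shifts. Most later work concerns $\hcp$, which Brown \cite{Brown99} extended to exact C*-algebras and showed to be monotone under restriction to invariant subalgebras; see \cite{Stormer02,NS06} for accounts. The entropy $\haf$ reappeared in the work of Jacelon and Neagu \cite{JN25}. They introduced coloured entropies, built from the approximations that define nuclear dimension and decomposition rank, and proved that on AF-algebras both of these equal $\haf$.

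We show that the two entropies differ, and determine which pairs of values occur.

\begin{thmx}[see Theorem \ref{thm:main}]\label{thm:A}
Let $A$ be a unital AF-algebra that is not of type I, and let $0\leq s\leq t\leq\infty$. There is an approximately inner automorphism $\alpha$ of $A$ with $\hcp(\alpha)=s$ and $\haf(\alpha)=t$.
\end{thmx}

In particular the coloured entropies can exceed Voiculescu--Brown entropy by any amount on the CAR algebra. The same construction shows that Brown's monotonicity theorem has no analogue for $\haf$.

\begin{thmx}[see Theorem \ref{thm:mono}]\label{thm:B}
Let $A$ be as in Theorem \ref{thm:A}. There are an automorphism $\alpha$ of $A$ and a unital AF-subalgebra $B=\alpha(B)$ with $\haf(\alpha)=0$ and $\haf(\alpha|_B)=\infty$.
\end{thmx}

Finally we extend Voiculescu's equality from commutative to subhomogeneous algebras. Up to passing to $2\times2$ matrices, this is as far as it extends.

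\begin{thmx}[see Corollary \ref{cor:sub}]\label{thm:C}
A unital AF-algebra $A$ is subhomogeneous if and only if $\hcp(\alpha)=\haf(\alpha)$ for every automorphism $\alpha$ of $M_2(A)$.
\end{thmx}

The gap in Theorem \ref{thm:A} comes from a family of $n$ partial isometries, each of which halves the source projection of the one before. In a finite-dimensional algebra $x^*x$ and $xx^*$ are unitarily equivalent, so a finite-dimensional \emph{subalgebra} that nearly contains this family has rank at least $2^{n-1}$. This equivalence was used as an obstruction to approximation by Junge, Ozawa and Ruan \cite{JOR03}, and for decomposition rank by Eckhardt \cite{Eckhardt26}. On the other hand the partial isometries move along the edges of a tree. A variant of the familiar Fock space approximations of Cuntz algebras (see for example \cite{WZ10}) then gives \emph{completely positive} approximations of rank polynomial in $n$.

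It remains to put such families, for larger and larger $n$, into the orbit of a single finite set. We perturb an automorphism of product type by a unitary made of blocks that act at widely separated time scales, in the manner of the Anosov--Katok method \cite{AK70}. The blocks have to move slowly for the perturbation to converge, so by time $T$ a block can display only $o(T)$ different operators. We get around this by using $2m$ of them as addresses for $m^2$ projections stored in a single further operator. That operator is placed so that it meets the addresses only shortly before time $T$, which lets us compute both entropies exactly. Lower bounds for $\hcp$, both here and in Theorem \ref{thm:C}, are obtained from Nayak's argument for quantum random access codes \cite{Nayak99}.

\section{Results}
AF-algebras are separable, subalgebras are C*-subalgebras, and ucp means unital and completely positive. The \emph{rank} of $M_{d_1}\oplus\dots\oplus M_{d_k}$ is $d_1+\dots+d_k$.

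\begin{definition}[\cite{Voiculescu95}]\label{def:entropy}
Let $A$ be a unital AF-algebra, $\Omega\subset A$ a finite set and $\delta>0$. Let $r(\Omega,\delta)$ be the least rank of a finite-dimensional unital subalgebra $F\subset A$ with $\dist(x,F)<\delta$ for all $x\in\Omega$. Let $\rcp(\Omega,\delta)$ be the least rank of a finite-dimensional C*-algebra $F$ admitting ucp maps $\psi:A\to F$ and $\phi:F\to A$ with $\|\phi\psi(x)-x\|<\delta$ for all $x\in\Omega$.

For an automorphism $\alpha$ and a finite set $\omega\subset A$ write $\omega_n=\bigcup_{i=0}^{n-1}\alpha^i(\omega)$, and put
\begin{equation*}
\haf(\alpha)=\sup_{\omega,\delta}\limsup_{n\to\infty}\frac{\log r(\omega_n,\delta)}{n},\qquad
\hcp(\alpha)=\sup_{\omega,\delta}\limsup_{n\to\infty}\frac{\log\rcp(\omega_n,\delta)}{n}.
\end{equation*}
\end{definition}

By Arveson's extension theorem, a ucp map from a unital subalgebra of $A$ to a finite-dimensional algebra extends to $A$. Thus $\rcp(\Omega,2\delta)\leq r(\Omega,\delta)$, which gives $\hcp\leq\haf$. If $A$ is the closure of an increasing union of finite-dimensional subalgebras $A_k$, then in both suprema it is enough to use finite subsets of the unit balls of the $A_k$, or even systems of matrix units.

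By a \emph{polynomial} we mean a noncommutative $*$-polynomial. A \emph{value} of a polynomial $\Phi$ on $\Omega$ is an element $\Phi(x_1,\dots,x_l)$ with all $x_i\in\Omega$. If $\Omega$ consists of contractions that are within $\delta\leq1$ of a unital subalgebra $F$, then every value of $\Phi$ on $\Omega$ is within $C\delta$ of $F$, where $C$ depends only on $\Phi$.

\begin{lemma}\label{lem:near}
Let $F$ be a finite-dimensional subalgebra of $A$, and let $v\in A$ be a partial isometry with $\dist(v,F)<1/40$. There are projections $q,q'\in F$, unitarily equivalent in $F$, with $\|q-v^*v\|<3/20$ and $\|q'-vv^*\|<3/20$.
\end{lemma}
\begin{proof}
Choose $b\in F$ with $\|b-v\|<1/40$. Then $b^*b$ and $bb^*$ are within $3/40$ of $v^*v$ and $vv^*$, so their spectra are within $3/40$ of $\{0,1\}$. Let $q$ and $q'$ be their spectral projections for $(1/2,\infty)$. By the polar decomposition, $b^*b$ and $bb^*$ are unitarily equivalent in $F$.
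\end{proof}

The next family separates $r$ from $\rcp$.

\begin{definition}\label{def:tree}
Index the standard basis of $(\C^2)^{\otimes n}$ by the strings $x\in\{0,1\}^n$, and let $|x|$ be the number of ones in $x$. For $0\leq i\leq n$ let $p_i\in M_2^{\otimes n}$ project onto the span of the strings that begin with $i$ zeros. For $1\leq i\leq n$ let $v_i$ be the partial isometry that changes the $i$th digit of such a string to $1$ and kills all other strings. Thus
\begin{equation*}
v_i^*v_i=p_i,\qquad v_iv_i^*=p_{i-1}-p_i .
\end{equation*}
Put $p_i'=\frac12(p_{i-1}+v_i+v_i^*)$. This is a projection, and $v_i=2p_i'p_i-p_i$. Finally let $z_i$ project onto the span of the strings whose $i$th digit is $1$.
\end{definition}

\begin{lemma}\label{lem:double}
Let $\theta:M_2^{\otimes n}\to A$ be an injective $*$-homomorphism, not necessarily unital. If $F\subset A$ is a finite-dimensional subalgebra with $\dist(\theta(v_i),F)<1/40$ for $1\leq i\leq n$, then $\rank F\geq2^{n-1}$.
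\end{lemma}
\begin{proof}
Represent $F$ faithfully on a Hilbert space of dimension $\rank F$. Apply Lemma \ref{lem:near} to $\theta(v_i)$ to obtain projections $q_i,q_i'\in F$ of equal rank. For $i\geq2$ we have
\begin{equation*}
\|q_iq_i'\|<\tfrac{3}{10},\qquad \|q_{i-1}-(q_i+q_i')\|<\tfrac{9}{20}.
\end{equation*}
By the first inequality $q_i+q_i'$ has $2\rank q_i$ eigenvalues that are at least $7/10$. By the second and the min-max principle, $\rank q_{i-1}\geq2\rank q_i$. Since $\theta(p_n)\neq0$ we have $q_n\neq0$, and so $\rank q_1\geq2^{n-1}$.
\end{proof}

\begin{lemma}\label{lem:tree}
Let $\ell>1/\delta$ be an integer. In $M_2^{\otimes n}$ we have
\begin{equation*}
\rcp(\{p_i,p_i':1\leq i\leq n\},\delta)\leq(n+1)^{\ell+1}.
\end{equation*}
\end{lemma}
\begin{proof}
For $1\leq j\leq n$ identify $M_2^{\otimes j}$ with $M_2^{\otimes j}\otimes1$, and let $E_j$ be the trace-preserving conditional expectation onto it. Let $c_j\in M_2^{\otimes j}$ project onto the span of the strings of length $j$ that end in $1$ and have at most $\ell$ ones. Then $\sum_jc_j$ is diagonal with entries $\min(|x|,\ell)$. Let $D$ be the diagonal operator with entries $\max(\ell-|x|,0)$, and let $c_0$ be its support projection. Put
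\begin{equation*}
F=c_0M_2^{\otimes n}c_0\oplus\bigoplus_{j=1}^nc_jM_2^{\otimes j}c_j .
\end{equation*}
Each summand has rank at most $(n+1)^\ell$. Define ucp maps by
\begin{equation*}
\psi(a)=\big(c_0ac_0,\,c_1E_1(a)c_1,\dots,c_nE_n(a)c_n\big),\qquad
\phi(b_0,\dots,b_n)=\frac1\ell\Big(D^{1/2}b_0D^{1/2}+\sum_{j=1}^nb_j\Big).
\end{equation*}

Let $a$ be $p_i$ or $v_i$. If $j\geq i$ then $E_j(a)=a$. If $1\leq j<i$ then $a=ap_j$ and $p_jc_j=0$, so $c_jE_j(a)c_j=0=c_jac_j$. Hence
\begin{equation*}
\phi\psi(a)=\frac1\ell\Big(D^{1/2}aD^{1/2}+\sum_{j=1}^nc_jac_j\Big).
\end{equation*}
This gives $\phi\psi(p_i)=p_i$. Now let $x$ be a string that begins with $i$ zeros, and let $x'=v_ix$. Both $x$ and $x'$ lie in the range of $c_j$ exactly when $j$ is the position of one of the first $\ell-1$ ones of $x$. Therefore $\phi\psi(v_i)$ sends $x$ to $x'$ multiplied by
\begin{equation*}
\frac1\ell\Big(\sqrt{\max(\ell-|x|,0)\max(\ell-1-|x|,0)}+\min(|x|,\ell-1)\Big)\in\Big[1-\frac1\ell,\,1\Big],
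\end{equation*}
and it kills the other strings. So $\|\phi\psi(v_i)-v_i\|\leq1/\ell$, and the same bound follows for $p_i'$.
\end{proof}

Our lower bounds for $\rcp$ come from counting approximate joint eigenvalues. We use two standard facts from information theory.

The first is Holevo's bound \cite{Holevo73}. Suppose a density matrix $\rho_a$ is chosen with probability $\mu_a$ and then measured. The mutual information between $a$ and the outcome is at most $S(\sum\mu_a\rho_a)-\sum\mu_aS(\rho_a)$, where $S$ is von Neumann entropy.

The second is Fano's inequality. If random variables $X,Y$ take values in a set with $q$ elements and $e=\mathbb P(X\neq Y)$, then $H(X|Y)\leq h(e)+e\log q$, where $h$ is the binary entropy function.

Call a finite set of contractions \emph{admissible} if it is closed under $x\mapsto x^*$ and $x\mapsto x^*x$. If $\omega$ is a system of matrix units then every $\omega_n$ is admissible. A subset of $\R^n$ is \emph{$\gamma$-separated} if distinct points differ by at least $\gamma$ in some coordinate.

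\begin{proposition}\label{prop:count}
For all $\gamma,\ve>0$ there is $\eta_0>0$ such that, for every finite set $\mathcal P$ of polynomials, there is $\delta>0$ with the following property.

Let $\Omega\subset A$ be admissible, and let $h_1,\dots,h_n$ be real parts of values on $\Omega$ of polynomials in $\mathcal P$. Let $W\subset[-2,2]^n$ be $\gamma$-separated. Suppose that for each $\lambda\in W$ there is a state $\rho_\lambda$ on $A$ with $\rho_\lambda((h_i-\lambda_i)^2)\leq\eta_0$ for all $i$. Then
\begin{equation*}
|W|\leq e^{\ve n}\rcp(\Omega,\delta).
\end{equation*}
\end{proposition}
\begin{proof}
Put $q=\lceil4/\gamma\rceil+1$. Choose $\kappa>0$, and then $\eta_0>0$, so that $e_0=2\kappa/\gamma+2\eta_0/\kappa^2$ satisfies $e_0\leq1/2$ and $h(e_0)+e_0\log q\leq\ve$.

Let $F,\psi,\phi$ realize $\rcp(\Omega,\delta)$. We begin with the usual multiplicative domain estimate. For $x\in\Omega$ and $b=\psi(x)$, the Schwarz inequality gives
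\begin{equation*}
0\leq\phi(b^*b)-\phi(b)^*\phi(b)\leq\phi\psi(x^*x)-\phi\psi(x)^*\phi\psi(x),
\end{equation*}
and the right side has norm at most $3\delta$. Passing to a Stinespring dilation of $\phi$, we get $\|\phi(cb)-\phi(c)\phi(b)\|\leq\sqrt{3\delta}\,\|c\|$ for all $c\in F$. By induction,
\begin{equation*}
\|\phi(\psi(x_1)\cdots\psi(x_l))-x_1\cdots x_l\|\leq l(\sqrt{3\delta}+\delta)\qquad(x_1,\dots,x_l\in\Omega).
\end{equation*}
Let $b_i\in F$ be the self-adjoint element obtained from the expression for $h_i$ by replacing each $x\in\Omega$ with $\psi(x)$. If $\delta$ is small enough in terms of $\mathcal P$ and $\eta_0$, then
\begin{equation}\label{eq:var}
\rho_\lambda\circ\phi\big((b_i-\lambda_i)^2\big)\leq2\eta_0\qquad(\lambda\in W,\ 1\leq i\leq n).
\end{equation}

Partition $\R$ into the intervals $[\tau+k\gamma,\tau+(k+1)\gamma)$, $k\in\Z$. At most $q$ of them meet $[-2,2]$. By averaging over $\tau\in[0,\gamma)$, we may choose $\tau$ so that $\lambda_i$ is within $\kappa$ of an endpoint for at most a proportion $2\kappa/\gamma$ of the pairs $(\lambda,i)$.

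Choose $\lambda\in W$ uniformly at random and let $X_i$ be the interval containing $\lambda_i$. Since $W$ is $\gamma$-separated, $H(X_1,\dots,X_n)=\log|W|$. Let $Y_i$ be the outcome of measuring, in the state $\rho_\lambda\circ\phi$, the spectral projections of $b_i$ for our intervals. Here the intervals that miss $[-2,2]$ are merged with one that meets it. By \eqref{eq:var} and Chebyshev's inequality, the average over $i$ of $\mathbb P(X_i\neq Y_i)$ is at most $e_0$. Fano's inequality and concavity of $h$ give $\sum_iH(X_i|Y_i)\leq\ve n$.

The rest is the argument of \cite{Nayak99}. Regard the states $\rho_\lambda\circ\phi$ as density matrices of size $\rank F$. Let $S_i$ be the expected von Neumann entropy of the conditional average of these matrices given $X_1,\dots,X_i$. Then $S_0\leq\log\rank F$ and $S_n\geq0$. Holevo's bound, applied conditionally on $X_1,\dots,X_{i-1}$, gives
\begin{equation*}
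S_{i-1}-S_i\geq I(X_i;Y_i\,|\,X_1,\dots,X_{i-1})\geq H(X_i|X_1,\dots,X_{i-1})-H(X_i|Y_i).
\end{equation*}
Summing over $i$ yields $\log\rank F\geq\log|W|-\ve n$.
\end{proof}

We now describe the algebras on which our automorphisms act.

\begin{definition}\label{def:wide}
A projection $e$ in an AF-algebra $A$ is \emph{large} if the ranks of $\pi(e)$, over all irreducible representations $\pi$ of $A$, have no finite bound. Equivalently, $eAe$ is not subhomogeneous. A unital AF-algebra is \emph{wide} if it contains matrix units $(f_{ab})_{a,b=1,2}$, whose unit need not be $1$, with $f_{11}$ large.
\end{definition}

If a finite orthogonal sum of projections is large, then so is one of its terms. If $e$ is large, then the AF-algebra $eAe$ contains a copy of $M_d$ for every $d$, since otherwise it would be subhomogeneous.

\begin{lemma}\label{lem:wide}
Let $A$ be a unital AF-algebra. If $A$ is not subhomogeneous then $M_2(A)$ is wide. If $A$ is not of type I then $A$ is wide.
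\end{lemma}
\begin{proof}
The first statement is immediate. For the second, take an irreducible representation $\pi$ whose image contains no nonzero compact operator. Since $\pi(A)$ is not commutative, some finite-dimensional subalgebra of $A$ has a summand $M_d$ with $d\geq2$ on which $\pi$ is nonzero. Take the $f_{ab}$ in this summand. Then $\pi(f_{11})$ has infinite rank.
\end{proof}

Fix the following parameters, starting from $L_1=10$:
\begin{equation*}
m_j=L_j^3,\qquad \Lambda_j=L_j^4-4,\qquad T_j=L_j^5,\qquad N_j=2L_j^5,\qquad L_{j+1}=N_j^3 .
\end{equation*}
Each $\Lambda_j$ is even and greater than $4m_j+2$, and $N_i$ divides $L_j$ for $i<j$. We drop the subscript $j$ when it is fixed, and we reorder tensor factors when convenient.

For a partial isometry $x$ put
\begin{equation*}
R(x)=\exp\frac\pi4\begin{pmatrix}0&-x^*\\x&0\end{pmatrix}
=\begin{pmatrix}1-(1-2^{-1/2})x^*x&-2^{-1/2}x^*\\2^{-1/2}x&1-(1-2^{-1/2})xx^*\end{pmatrix}.
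\end{equation*}
This is a unitary in $M_2\otimes C^*(1,x)$. Multiplying out gives
\begin{equation}\label{eq:entry}
\big(R(x)e_{11}R(x)^*\big)_{21}=\tfrac12x,\qquad\big(R(x)^*e_{11}R(x)\big)_{21}=-\tfrac12x .
\end{equation}

\begin{definition}\label{def:alpha}
Let $A$ be wide, with matrix units $f_{ab}$. For each $j\geq1$ let $K_j$ be a nonzero finite-dimensional Hilbert space, and let $Y_j\subset B(K_j)$ be a set of at most $m_j^2$ projections. We associate an automorphism $\alpha$ of $A$ to these data in three steps.

\emph{Step 1: the blocks.} Fix $j$ and put
\begin{equation*}
Q_j=B(\ell^2(\Z/N))\otimes M_m\otimes M_m\otimes B(K_j).
\end{equation*}
Let $U_j\in Q_j$ be translation by $1$ in the first factor. For $0\leq l<2L^4$ let $P_l\in B(\ell^2(\Z/N))$ be the rank one projection onto the indicator function of $[lL,(l+1)L)$. Translation by $L$ takes $P_l$ to $P_{l+1}$, with indices modulo $2L^4$.

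List $Y_j$ as $(y_{ab})_{a,b=1}^m$, padding with zeros. Define the projection
\begin{equation*}
y=\sum_{a,b}e_{aa}\otimes e_{bb}\otimes y_{ab}\in M_m\otimes M_m\otimes B(K_j).
\end{equation*}
For $l$ in the set of even integers $\mathcal I=\{0,2,\dots,4m\}\cup\{\Lambda-2,\Lambda\}$, define partial isometries by
\begin{equation*}
x_0=x_\Lambda=1,\qquad x_{2a}=e_{1a}\otimes1\otimes1,\qquad x_{2m+2b}=1\otimes e_{1b}\otimes1,\qquad x_{\Lambda-2}=y,
\end{equation*}
where $1\leq a,b\leq m$. Put
\begin{equation*}
g_j=1+\sum_{l\in\mathcal I}P_l\otimes(R(x_l)-1),
\end{equation*}
a unitary in $M_2\otimes Q_j$. Translation by $1$ moves $P_l$ by at most $\sqrt{2/L}$ in norm. The intervals $[lL,(l+1)L]$ for $l\in\mathcal I$ are disjoint, so
\begin{equation}\label{eq:slow}
\|U_jg_jU_j^*-g_j\|\leq2\sqrt{2/L_j}\leq3L_j^{-1/2}.
\end{equation}

\emph{Step 2: placing the blocks in $A$.} We choose finite-dimensional unital subalgebras $A_1\subset A_2\subset\cdots$ with dense union, large minimal projections $e_j\in A_j$, and copies of $Q_j$ in $e_jAe_j$ with units $q_j$, so that
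\begin{equation*}
f_{ab}\in A_1,\qquad e_1\leq f_{11},\qquad Q_j\subset A_{j+1},\qquad e_{j+1}\leq e_j-q_j .
\end{equation*}
Start with any $A_1$ containing the $f_{ab}$, and a large minimal subprojection $e_1$ of $f_{11}$. Given $A_j$ and $e_j$, embed $M_2\otimes Q_j$ in $e_jAe_j$ and use its upper left corner as the copy of $Q_j$. Then $q_j$ is subequivalent to $e_j-q_j$, so $e_j-q_j$ is large.

Let $(E_{ab})$ be matrix units for the summand of $A_j$ containing $e_j$, with $E_{11}=e_j$. The formula
\begin{equation*}
\iota_j(c)=\sum_aE_{a1}cE_{1a}
\end{equation*}
defines an injective $*$-homomorphism $e_jAe_j\to A_j'\cap A$ with $\iota_j(c)e_j=c$. So $A_j$ and $Q_j$ generate a finite-dimensional algebra. Enlarge it to a finite-dimensional $A_{j+1}$ that contains the first $j$ terms of a fixed dense sequence to within $1/j$; this is possible in any AF-algebra \cite[Section III.3]{Davidson96}. Let $e_{j+1}$ be a large minimal projection of $A_{j+1}$ under $e_j-q_j$.

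We identify $M_2\otimes Q_j$ with $\Span\{f_{a1}cf_{1b}:c\in Q_j\}\subset A_{j+1}$. These algebras are mutually orthogonal. By adding the complementary projection we regard $g_j$ as a unitary in $A$.

\emph{Step 3: the automorphism.} The unitary $u_j=1-\iota_j(q_j)+\iota_j(U_j)$ lies in $A_{j+1}$ and commutes with $A_j$. Hence $\sigma=\lim_k\Ad(u_1\cdots u_k)$ is an automorphism of $A$ that fixes the $f_{ab}$ and satisfies $\sigma(A_k)=A_k$ for all $k$. We have $u_jq_j=U_j$, and $u_iq_j=q_j$ for $i<j$. So $\sigma$ acts on $M_2\otimes Q_j$ as $\id\otimes\Ad U_j$.

By \eqref{eq:slow} and orthogonality of the blocks, the product $w=\prod_jg_j^*\sigma(g_j)$ converges in norm. We set
\begin{equation*}
\alpha=\Ad w\circ\sigma .
\end{equation*}
\end{definition}

The automorphism $\alpha$ is approximately inner. For $n\geq0$ we have
\begin{equation}\label{eq:power}
\alpha^n=\Ad\Big(\prod_jg_j^*\sigma^n(g_j)\Big)\circ\sigma^n,\qquad\|g_j^*\sigma^n(g_j)-1\|\leq3nL_j^{-1/2}.
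\end{equation}
The next two lemmas say that $\alpha$ displays the set $Y_j$ at time $T_j$, and essentially nothing else.

\begin{lemma}\label{lem:upper}
With the ranks of $Y_j$ computed in $B(K_j)$,
\begin{equation*}
\haf(\alpha)\leq\sup_{\delta>0}\limsup_{j\to\infty}\frac{\log r(Y_j,\delta)}{T_j},\qquad
\hcp(\alpha)\leq\sup_{\delta>0}\limsup_{j\to\infty}\frac{\log\rcp(Y_j,\delta)}{T_j}.
\end{equation*}
\end{lemma}
\begin{proof}
Let $\omega$ be a finite subset of the unit ball of $A_k$, and let $\delta>0$. Let $J$ be the largest index with $L_J^{1/2}<3n/\delta$, and take $n$ so large that $J\geq k$. Put $G=g_k\cdots g_J$.

In \eqref{eq:power} the factors with $j<k$ lie in $A_k$. At times less than $n$, the product of the factors with $j>J$ is within $\delta$ of $1$. So every element of $G\omega_nG^*$ is within $2\delta$ of an element
\begin{equation}\label{eq:model}
\sigma^i(G)\,a\,\sigma^i(G)^*,\qquad0\leq i<n,\quad a\in A_k,\quad\|a\|\leq1 .
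\end{equation}
Conjugating by $G$ changes neither $r$ nor $\rcp$, so it is enough to approximate these elements.

Let $M_d$ be the summand of $A_k$ containing $e_k$. The algebras $\iota_k(Q_j)$ for $k\leq j\leq J$ are mutually orthogonal and commute with $A_k$. Together with $A_k$ they generate the algebra
\begin{equation*}
\mathcal D=A_k\Big(1-\sum_{j=k}^J\iota_k(q_j)\Big)\oplus\bigoplus_{j=k}^JM_d\otimes Q_j .
\end{equation*}
For $c\in Q_j$ we have $f_{a1}cf_{1b}=(f_{a1}e_kf_{1b})\iota_k(c)$. Thus $M_2\otimes Q_j$ sits in $M_d\otimes Q_j$ through an embedding of $M_2$ in $M_d$.

It follows that the element \eqref{eq:model} lies in $\mathcal D$, and that its component in $M_d\otimes Q_j$ has the form
\begin{equation}\label{eq:component}
\Big(1-\sum_{l\in\mathcal I}P_l^{(i)}\Big)\otimes(a_0\otimes1)+\sum_{l\in\mathcal I}P_l^{(i)}\otimes b_l .
\end{equation}
Here $P_l^{(i)}$ is the translate of $P_l$ by $i$, and $a_0\in M_d$ and $b_l\in M_d\otimes C^*(1,x_l)$ are contractions. We approximate these components in one of two ways.

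\emph{Case 1: $n\leq T_j-5L_j^4$.} Then $n\leq(\Lambda-4m-3)L$. Let $I=[0,(\Lambda-2)L)\subset\Z/N$. For all $i<n$, the projections $P_l^{(i)}$ with $l\leq4m$ are supported in $I$. Those with $l\in\{\Lambda-2,\Lambda\}$ are supported in the complement $I^c$. So all the components \eqref{eq:component} lie in the unital subalgebra
\begin{equation*}
M_d\otimes\Big(\big(B(\ell^2(I))\otimes M_m\otimes M_m\otimes1\big)\oplus\big(B(\ell^2(I^c))\otimes\Span\{1,y\}\big)\Big),
\end{equation*}
whose rank is at most $dNm^2$.

\emph{Case 2: $n>T_j-5L_j^4$.} Write $b_{\Lambda-2}=a_1\otimes y+a_2\otimes(1-y)$ with contractions $a_1,a_2\in M_d$. Let $\mathcal M=M_d\otimes B(\ell^2(\Z/N))\otimes M_m\otimes M_m$. Then \eqref{eq:component} differs from an element of $\mathcal M\otimes1$ by $P^{(i)}_{\Lambda-2}\otimes(a_1-a_2)\otimes y$.

Recall that $y$ is block diagonal with entries $y_{ab}$. If $F\subset B(K_j)$ realizes $r(Y_j,\delta)$, then \eqref{eq:component} is therefore within $2\delta$ of $\mathcal M\otimes F$. If $\phi,\psi$ realize $\rcp(Y_j,\delta)$, then $\id_{\mathcal M}\otimes\phi\psi$ moves \eqref{eq:component} by less than $2\delta$.

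Take the direct sum of these approximations over $j$, keeping the first summand of $\mathcal D$ as it is. We obtain
\begin{equation*}
r(\omega_n,7\delta)\leq\rank A_k+d\sum_{j=k}^JN_jm_j^2\,r_j,
\end{equation*}
where $r_j=1$ in Case 1 and $r_j=r(Y_j,\delta)$ in Case 2. The same inequality holds with $\rcp$ in place of $r$ throughout, after extending the map out of $\mathcal D$ to $A$.

Let $\beta>\limsup_jT_j^{-1}\log r(Y_j,\delta)$. Since $L_j^4/T_j\to0$, there is $C\geq1$ with
\begin{equation*}
r(Y_j,\delta)\leq Ce^{\beta(T_j-5L_j^4)}\qquad\text{for all }j.
\end{equation*}
Hence $r_j\leq Ce^{\beta n}$ in both cases. Moreover $\sum_{j\leq J}N_jm_j^2\leq2L_J^{12}\leq2(3n/\delta)^{24}$. Therefore $\limsup_nn^{-1}\log r(\omega_n,7\delta)\leq\beta$. The argument for $\rcp$ is identical.
\end{proof}

Let $\theta_j:B(K_j)\to Q_j\subset A$ be the injective $*$-homomorphism
\begin{equation*}
\theta_j(c)=P_{\Lambda+1}\otimes e_{11}\otimes e_{11}\otimes c .
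\end{equation*}

\begin{lemma}\label{lem:lower}
Let $\omega=\{f_{ab}\}$. There are a polynomial $\Phi$ and numbers $\ve_j\to0$ such that every element of $\theta_j(Y_j)$ is within $\ve_j$ of a value of $\Phi$ on $\omega_{T_j}$.
\end{lemma}
\begin{proof}
Fix $j$. For $0\leq\nu\leq\Lambda+3$ put $X_\nu=\sum_{l\in\mathcal I}P_{l+\nu}\otimes x_l\in Q_j$. All the indices $l+\nu$ are less than $2L^4$.

Let $\nu$ be odd and put $n=\nu L$, so that $n<T_j$. For $i<j$ we have $\sigma^n(g_i)=g_i$, because $N_i$ divides $n$. The product of the factors in \eqref{eq:power} with index greater than $j$ is within $3T_jL_{j+1}^{-1/2}$ of $1$.

The remaining factor is $u=g_j^*\sigma^n(g_j)$. Since $l$ is even and $l+\nu$ is odd, $u$ acts as $R(x_l)^*$ over $P_l$, as $R(x_l)$ over $P_{l+\nu}$, and as $1$ elsewhere. By \eqref{eq:entry}, $2f_{12}(uf_{11}u^*)f_{11}=X_\nu-X_0$. Hence
\begin{equation}\label{eq:read}
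\big\|2f_{12}\,\alpha^{\nu L}(f_{11})\,f_{11}-(X_\nu-X_0)\big\|\leq12\,T_jL_{j+1}^{-1/2},
\end{equation}
and the right side tends to $0$ as $j\to\infty$.

Write $Z_\nu=X_\nu-X_0$. We have $X_0X_\nu=0$ for odd $\nu$. Also $X_1X_{\Lambda+3}=0$ and $X_1X_{\Lambda+1}=P_{\Lambda+1}\otimes x_\Lambda x_0=P_{\Lambda+1}\otimes1$. Therefore $Z_1(Z_{\Lambda+1}-Z_{\Lambda+3})=P_{\Lambda+1}\otimes1$, and for $l\in\mathcal I$
\begin{equation*}
Z_1(Z_{\Lambda+1}-Z_{\Lambda+3})Z_{\Lambda+1-l}=P_{\Lambda+1}\otimes x_l .
\end{equation*}
Finally,
\begin{equation*}
\theta_j(y_{ab})=P_{\Lambda+1}\otimes x_{2a}\,x_{2m+2b}\,x_{\Lambda-2}\,x_{2m+2b}^*\,x_{2a}^* .
\end{equation*}
Thus $\theta_j(y_{ab})$ is a value of one fixed polynomial, independent of $j$, $a$ and $b$, on the contractions $Z_\nu$ with $\nu$ odd. Now substitute \eqref{eq:read}.
\end{proof}

By Lemma \ref{lem:wide}, the next theorem contains Theorem \ref{thm:A}.

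\begin{theorem}\label{thm:main}
Let $A$ be a wide AF-algebra and let $0\leq s\leq t\leq\infty$. There is an approximately inner automorphism $\alpha$ of $A$ with $\hcp(\alpha)=s$ and $\haf(\alpha)=t$.
\end{theorem}
\begin{proof}
Put
\begin{equation*}
t_j=\Big\lfloor\min\Big(\frac{tT_j}{\log2},\frac{L_j^6}3\Big)\Big\rfloor,\qquad
s_j=\Big\lfloor\min\Big(\frac{sT_j}{\log2},\frac{L_j^6}3\Big)\Big\rfloor .
\end{equation*}
Then $s_j\leq t_j$, and $t_j\log2/T_j\to t$ and $s_j\log2/T_j\to s$. Let
\begin{equation*}
K_j=(\C^2)^{\otimes t_j}\oplus(\C^2)^{\otimes s_j}.
\end{equation*}
Let $Y_j$ consist of the projections $p_i,p_i'$ $(1\leq i\leq t_j)$ on the first summand and $z_i$ $(1\leq i\leq s_j)$ on the second, as in Definition \ref{def:tree}. There are at most $L_j^6=m_j^2$ of them. Let $\alpha$ be given by Definition \ref{def:alpha}.

The $z_i$ lie in the diagonal algebra of the second summand, which has rank $2^{s_j}$. So $r(Y_j,\delta)\leq2^{t_j}+2^{s_j}$. By Lemma \ref{lem:tree}, $\rcp(Y_j,\delta)\leq(t_j+1)^{\ell+1}+2^{s_j}$ for any integer $\ell>1/\delta$. Since $t_j\leq T_j^2$, Lemma \ref{lem:upper} gives $\haf(\alpha)\leq t$ and $\hcp(\alpha)\leq s$.

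Now let $\omega=\{f_{ab}\}$. Recall that $v_i=2p_i'p_i-p_i$. By Lemma \ref{lem:lower} there is $\delta>0$ such that, for all large $j$, a unital subalgebra that contains $\omega_{T_j}$ to within $\delta$ contains each $\theta_j(v_i)$ to within $1/40$. Lemma \ref{lem:double} gives $r(\omega_{T_j},\delta)\geq2^{t_j-1}$. Hence $\haf(\alpha)\geq t$.

For the last inequality let $0<\ve<\log2$. Take $\eta_0$ and $\delta$ from Proposition \ref{prop:count}, with $\gamma=1$ and $\mathcal P=\{\Phi\}$. For $1\leq i\leq s_j$ let $h_i$ be the real part of a value of $\Phi$ on $\omega_{T_j}$ that is within $\ve_j$ of $\theta_j(z_i)$.

For $\lambda\in\{0,1\}^{s_j}$ let $\rho_\lambda$ be a state on $A$ such that $\rho_\lambda\circ\theta_j$ is the vector state of the string $\lambda$ in the second summand. Its cyclic vector is an eigenvector of $\theta_j(z_i)$ with eigenvalue $\lambda_i$. So $\rho_\lambda((h_i-\lambda_i)^2)\leq\ve_j^2\leq\eta_0$ for large $j$. The proposition gives
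\begin{equation*}
2^{s_j}\leq e^{\ve s_j}\rcp(\omega_{T_j},\delta).
\end{equation*}
Therefore $\hcp(\alpha)\geq(1-\ve/\log2)s$, and we let $\ve\to0$.
\end{proof}

\begin{example}
Every infinite-dimensional simple unital AF-algebra, and so every UHF algebra, has an automorphism with $\hcp=0$ and $\haf=\infty$. So does the type I algebra $M_2(\mathcal K+\C1)$, where $\mathcal K$ denotes the compact operators.
\end{example}

A different choice of the sets $Y_j$ gives Theorem \ref{thm:B}. The interpolation used in the proof is a form of Berg's technique \cite{Berg74}.

\begin{theorem}\label{thm:mono}
Let $A$ be a wide AF-algebra. There are an automorphism $\alpha$ of $A$ and a unital AF-subalgebra $B=\alpha(B)$ with $\haf(\alpha)=0$ and $\haf(\alpha|_B)=\infty$.
\end{theorem}
\begin{proof}
For each $j$ put $s=\lfloor L^{11/2}\rfloor$, $\ell=\lfloor L^{1/2}/3\rfloor$ and $n=\ell s$. Let $K_j=\C^n\otimes(\C^2)^{\otimes s}$. Let $Y_j$ consist of the projections
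\begin{gather*}
e_{ii}\otimes1\quad(i\leq n),\qquad e_{i\ell,i\ell}\otimes z_i\quad(i\leq s),\\
\tfrac12(e_{ii}+e_{i,i+1}+e_{i+1,i}+e_{i+1,i+1})\otimes1\quad(i<n).
\end{gather*}
There are at most $3n\leq m^2$ of them. Let $\alpha$ be given by Definition \ref{def:alpha}.

We first show that $\haf(\alpha)=0$. The $z_i$ are all unitarily equivalent, and any two unitary matrices are joined by a path of length at most $\pi$. So there are unitaries $V_1,\dots,V_n$ on $(\C^2)^{\otimes s}$ with
\begin{equation*}
V_{i\ell}z_iV_{i\ell}^*=z_1,\qquad\|V_{i+1}-V_i\|\leq\pi/\ell .
\end{equation*}
Conjugation by $\sum_ie_{ii}\otimes V_i$ moves $Y_j$ to within $\pi/\ell$ of $M_n\otimes\Span\{1,z_1\}$. Hence for every $\delta>0$ we have $r(Y_j,\delta)\leq2n$ for large $j$. Lemma \ref{lem:upper} gives $\haf(\alpha)=0$.

The set $Y_j$ lies in $C_j=M_n\otimes C^*(1,z_1,\dots,z_s)\cong C(\{0,1\}^s,M_n)$. Let $B$ be generated by $1$, the $f_{ab}$ and the algebras
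\begin{equation*}
B_j=M_2\otimes B(\ell^2(\Z/N_j))\otimes M_{m_j}\otimes M_{m_j}\otimes C_j\subset M_2\otimes Q_j .
\end{equation*}
This is an AF-algebra that contains $w$ and satisfies $\sigma(B)=B$. So $\alpha(B)=B$. Each $B_j$ is a direct summand of $B$. Evaluation at $\lambda\in\{0,1\}^s$ therefore defines a representation $\pi_\lambda$ of $B$. In it $\theta_j(e_{ii}\otimes1)$ has rank $1$, and $\theta_j(e_{i\ell,i\ell}\otimes z_i)$ has rank $\lambda_i$.

Let $\omega=\{f_{ab}\}$, and let $F\subset B$ be a finite-dimensional unital subalgebra that contains $\omega_{T_j}$ to within $\delta$. Each $e_{i+1,i}\otimes1$ is twice a product of three elements of $Y_j$. By Lemma \ref{lem:lower}, for a suitable $\delta$ and all large $j$, the algebra $F$ contains every $\theta_j(e_{i+1,i}\otimes1)$ and every $\theta_j(e_{i\ell,i\ell}\otimes z_i)$ to within $1/40$.

Apply Lemma \ref{lem:near}, and recall that projections at distance less than $1$ are equivalent. We obtain projections $a_i\in F$ within $3/20$ of $\theta_j(e_{ii}\otimes1)$ that are all equivalent in $F$. We also obtain projections $b_i\in F$ within $3/20$ of $\theta_j(e_{i\ell,i\ell}\otimes z_i)$. Since $\|(1-a_{i\ell})b_i\|<1$, each $b_i$ is subequivalent to $a_1$ in $F$.

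Now $\pi_\lambda(a_1)$ has rank $1$. So exactly one irreducible constituent $\tau_\lambda$ of $\pi_\lambda|_F$ is nonzero on $a_1$, and it has multiplicity one. The other constituents kill $a_1$, and hence kill every $b_i$. Thus $\rank\tau_\lambda(b_i)=\rank\pi_\lambda(b_i)=\lambda_i$ for all $i$. The $\tau_\lambda$ are therefore pairwise inequivalent, and $\rank F\geq2^s$. Since $s/T_j\to\infty$, we conclude that $\haf(\alpha|_B)=\infty$.
\end{proof}

We turn to the case of equality. In a subhomogeneous algebra we can recover matrix entries as approximate eigenvalues, using the following uniform choice of matrix units.

\begin{lemma}\label{lem:charts}
For $k\geq1$ and $\eta>0$ there is a finite set $\mathcal P$ of polynomials with the following property. Let $d\leq k$ and let $S$ be a nonempty finite set of contractions in $M_d$. Then there is a unital subalgebra $\mathcal N\subset M_d$, with a system of matrix units, such that
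\begin{enumerate}
\item every element of $S$ is within $\eta$ of $\mathcal N$;
\item every one of the matrix units is within $\eta$ of a value on $S$ of a polynomial in $\mathcal P$.
\end{enumerate}
\end{lemma}
\begin{proof}
The nonempty closed subsets of the unit ball of $M_d$ form a compact space in the Hausdorff metric. Given such a set $S_0$, let $\mathcal N=C^*(1,S_0)$, choose matrix units for it, and write each of them as a value of a polynomial on $S_0$. The same $\mathcal N$, matrix units and polynomials satisfy (1) and (2) for all $S$ in a neighbourhood of $S_0$. Take a finite subcover for each $d\leq k$.
\end{proof}

\begin{theorem}\label{thm:sub}
If $A$ is a unital subhomogeneous AF-algebra, then $\hcp(\alpha)=\haf(\alpha)$ for every automorphism $\alpha$ of $A$.
\end{theorem}
\begin{proof}
Let $k$ bound the dimensions of the irreducible representations of $A$. Let $\omega$ be a system of matrix units for a finite-dimensional subalgebra, and let $0<\gamma\leq1$ and $\ve>0$. We choose constants in the following order, all independently of $n$.
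\begin{enumerate}
\item Take $\eta_0$ from Proposition \ref{prop:count}, and choose $0<\eta\leq\gamma$ with $25\eta^2\leq\eta_0$.
\item Take $\mathcal P$ from Lemma \ref{lem:charts}. Let $\mathcal P'$ be the finite set of polynomials $\Phi_1^*X\Phi_2$ and $-i\Phi_1^*X\Phi_2$, where $\Phi_1,\Phi_2\in\mathcal P$ and the three factors have disjoint variables.
\item Take $\delta$ from Proposition \ref{prop:count} for $\mathcal P'$.
\end{enumerate}

Fix $n$. Choose a finite-dimensional unital subalgebra $F_0\subset A$ and contractions $\tilde x\in F_0$ for $x\in\omega_n$. Take them so close to $x$ that $\|x-\tilde x\|<\eta$, and that replacing each $x$ by $\tilde x$ changes every value on $\omega_n$ of a polynomial in $\mathcal P'$ by less than $\eta$.

The summands of $F_0$ have size at most $k$. Apply Lemma \ref{lem:charts} in each of them, to the images of the $\tilde x$, and take the direct sum of the resulting algebras. This gives a unital subalgebra $\mathcal N=\bigoplus_cM_{d_c}$ of $F_0$, with matrix units $E^c_{ab}$ and with $d_c\leq k$. For $x\in\omega_n$ choose $\hat x=\bigoplus_c\hat x^c\in\mathcal N$ with $\|\tilde x-\hat x\|<\eta$.

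Fix $c$, and let $\pi$ be the projection of $F_0$ onto the summand containing $M_{d_c}$. For $1\leq a\leq d_c$ there is a value $u_a$ on $\omega_n$ of a polynomial in $\mathcal P$ such that the corresponding element $\tilde u_a\in F_0$ satisfies $\|\pi(\tilde u_a)-E^c_{a1}\|<\eta$. Call $(u_1,\dots,u_{d_c})$ the \emph{label} of $c$. The number of possible labels is bounded by a polynomial $\Pi(n)$. For $x\in\omega_n$ we have
\begin{equation*}
\big\|\pi(\tilde u_a^*\tilde x\tilde u_b)-\hat x^c_{ab}E^c_{11}\big\|\leq4\eta,\qquad\|u_a^*xu_b-\tilde u_a^*\tilde x\tilde u_b\|<\eta .
\end{equation*}

List the real and imaginary parts of the elements $u_a^*xu_b$, over all $x\in\omega_n$ and all $a,b$, as $h_1,\dots,h_{n'}$. This list depends only on the label, and $n'\leq2k^2|\omega|n$. Let $\lambda^c\in[-2,2]^{n'}$ be the corresponding list of real and imaginary parts of the entries $\hat x^c_{ab}$. The last display gives $\|(h_i-\lambda_i^c)E_{11}^c\|\leq5\eta$. So any state $\rho$ on $A$ with $\rho(E^c_{11})=1$ satisfies $\rho((h_i-\lambda_i^c)^2)\leq\eta_0$ for all $i$.

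For each label, choose a maximal $\gamma$-separated family among the vectors $\lambda^c$ with that label, and call the corresponding indices \emph{representatives}. By Proposition \ref{prop:count} there are at most $\Pi(n)e^{2k^2|\omega|\ve n}\rcp(\omega_n,\delta)$ representatives in all.

Assign to each $c$ a representative $c'$ with the same label and with $\|\lambda^c-\lambda^{c'}\|_\infty<\gamma$, assigning each representative to itself. Then $\|\hat x^c-\hat x^{c'}\|\leq2k\gamma$. The unital subalgebra
\begin{equation*}
F=\Big\{\bigoplus_cb_c\in\mathcal N:\ b_c=b_{c'}\text{ for all }c\Big\}
\end{equation*}
has one summand for each representative, and it contains $\omega_n$ to within $2\eta+2k\gamma$. Therefore
\begin{equation*}
r(\omega_n,(2k+2)\gamma)\leq k\,\Pi(n)\,e^{2k^2|\omega|\ve n}\rcp(\omega_n,\delta).
\end{equation*}
It follows that
\begin{equation*}
\limsup_{n\to\infty}\frac{\log r(\omega_n,(2k+2)\gamma)}n\leq\hcp(\alpha)+2k^2|\omega|\ve .
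\end{equation*}
Letting $\ve\to0$ and then taking the supremum over $\gamma$ and $\omega$ gives $\haf(\alpha)\leq\hcp(\alpha)$.
\end{proof}

\begin{corollary}\label{cor:sub}
Let $A$ be a unital AF-algebra. If $A$ is subhomogeneous, then $\hcp$ and $\haf$ agree on all automorphisms of $M_2(A)$. Otherwise every pair $0\leq s\leq t\leq\infty$ occurs as $(\hcp(\alpha),\haf(\alpha))$ for an automorphism $\alpha$ of $M_2(A)$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:sub} in the first case, and Lemma \ref{lem:wide} and Theorem \ref{thm:main} in the second.
\end{proof}

\begin{remark}
Some type I AF-algebras, such as $\mathcal K+\C1$, are neither subhomogeneous nor wide. For these the corollary describes the situation on $M_2(A)$, but we make no claim about automorphisms of $A$ itself.
\end{remark}

\end{document}
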